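\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\symdif}{\mathbin{\triangle}}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\mwidth}{width}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\title{Binary compositions of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Recski's conjecture that a union of graphic matroids is either
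graphic or non-binary. More generally, every binary minor of a composition
of arbitrary matroids is built from minors of the factors by direct sums
and $2$-sums. The proof subdivides the base polytope of a composition into
compositions along forests. We also determine the size of the smallest set
through which a connected binary matroid factors, which solves the binary
case of a problem of Narayanan.
\end{abstract}

\section{Introduction}

\subsection{Unions}

Matroid union is the operation behind tree packing and transversal theory.
The rank function of a union is well understood. Much less is known about
its structure, because few familiar classes of matroids are closed under
this operation. We start with our conventions.

A matroid is identified with its set of bases. Thus $B \in M$ says that
$B$ is a basis of $M$, and $M' \subseteq M$ says that every basis of $M'$
is a basis of $M$. Elements of the ground set are called points, and $r$
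denotes rank. For a function $u$ on the points, we put
$u(X) := \sum_{x \in X} u(x)$. Other terminology follows \cite{Oxley}.

\begin{definition}
Let $M_1, \dots, M_t$ be matroids on $E$. Their \defn{union}
$M_1 \vee \dots \vee M_t$ is the matroid whose bases are the largest sets
of the form $B_1 \cup \dots \cup B_t$, where $B_i \in M_i$.
\end{definition}

A union of graphic matroids need not be graphic. The smallest example is
$U_{2,4}$, a union of two matroids of rank one, and this matroid is not
even binary. In 1982, Recski \cite{Recski} conjectured that every example
is non-binary. We prove this conjecture.

\begin{theorem}
\label{thm:recski}
If $M_1, \dots, M_t$ are graphic and $M_1 \vee \dots \vee M_t$ is binary,
then $M_1 \vee \dots \vee M_t$ is graphic.
\end{theorem}

To our knowledge, only special cases were previously known. For summands
of rank one, this is the theorem of de Sousa and Welsh \cite{SW} that
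binary transversal matroids are graphic. Lov\'asz and Recski \cite{LR}
treated the case of equal summands. Cunningham \cite{Cunningham}
determined which binary matroids are non-trivial unions, and his result
covers the case in which the union is $3$-connected. Csehi and Recski
\cite{CR1, CR2} proved the conjecture for two summands when one of them
has rank one or consists of a circuit and loops. They also gave a necessary
condition and a sufficient condition for a union of two graphic matroids
to be graphic.

\subsection{Composition}

A contraction of a union need not be the union of the contractions, and
this obstructs arguments by excluded minors. We therefore work with a more
flexible operation. Extending the bimatroid product of Kung \cite{Kung}
and Schrijver \cite{Linking}, Purbhoo \cite{Purbhoo} made matroids the
morphisms of two rigid monoidal categories, with \emph{strict} composition
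$\circ$ and \emph{lax} composition $\bullet$. Union, deletion and
contraction are all lax compositions. Rigidity lets us draw a composition
as a network of matroids joined by undirected wires, and Purbhoo's
structure theorem converts a lax network into a strict one. In this
setting we prove the following extension of Theorem~\ref{thm:recski}.

\begin{theorem}
\label{thm:class}
Let $\calC$ be a class of matroids that contains all circuits $U_{n,n+1}$
and is closed under isomorphism, minors, direct sums and $2$-sums. Suppose
$M$ is obtained from members of $\calC$ by any sequence of direct sums,
unions, lax compositions, deletions and contractions. If $M$ is binary,
then $M \in \calC$.
\end{theorem}

The members of $\calC$ need not be representable. For instance, if $N$ is
a $3$-connected binary matroid with at least four points, then a union of
arbitrary matroids can have an $N$-minor only if some summand has one. For
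$N = M(K_4)$, this follows from a theorem of Sims \cite{Sims}.

The idea is to put generic weights on the wires. The weights subdivide the
base polytope of the composition, and each cell is the composition of a
network without cycles. The base polytope of a binary matroid cannot be
subdivided into smaller base polytopes, so one cell must be the whole
matroid.

The tools for this argument come from the theory of valuated matroids.
Dress and Wenzel \cite{DW} proved that binary matroids have only trivial
valuations, and Lucas \cite{Lucas} had earlier proved a related fact about
weak maps. Murota \cite[\S5.2]{Murota} showed how valuations pass through
unions and bipartite graphs. Forests describe transverse intersections of
tropical linear spaces in Speyer's work \cite{Speyer}, and they also
appear in Fink and Rinc\'on's subdivisions of transversal matroid
polytopes \cite{FR}. Our contribution is to carry out this degeneration
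for arbitrary lax compositions, and to derive its structural consequences.

One further consequence concerns factorization. Narayanan \cite{Narayanan}
asks for the smallest set through which a matroid with a bipartitioned
ground set factors. He gives a sufficient condition for the connectivity
lower bound to be attained, and leaves the characterization open. We
answer both questions for connected binary matroids in
Theorem~\ref{thm:width}.

\subsection{Outline}

Section~\ref{sec:networks} introduces networks and translates the results
we need from \cite{Purbhoo}. Section~\ref{sec:indivisible} discusses
matroids that cannot be subdivided. In Section~\ref{sec:degeneration} we
state the degeneration theorem, and deduce Theorems~\ref{thm:recski}
and~\ref{thm:class} from it. Factorization is treated in
Section~\ref{sec:factorization}. The degeneration theorem is proved in
Section~\ref{sec:weights}, which can be read directly after
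Section~\ref{sec:degeneration}.

\section{Networks}
\label{sec:networks}

\begin{definition}
A \defn{network} on a finite set $E$ is a pair $(K,W)$, where $K$ is a
matroid on a set $E \sqcup H$, and $W$ is a partition of $H$ into pairs,
called \defn{wires}.
\begin{itemize}
\item The \defn{pieces} of the network are the connected components of $K$.
\item Its \defn{graph} has a vertex for each piece, and for each wire an
edge joining the pieces that contain its two points. If this graph has no
cycles, and in particular no loops or parallel edges, then $(K,W)$ is a
\defn{forest network}.
\item The \defn{defect} of $B \in K$ is the number of wires $w$ with
$|B \cap w| \neq 1$.
\item The \defn{strict value} is the collection of sets $B \cap E$, where
$B \in K$ has defect zero. The \defn{lax value} is the collection of sets
$B \cap E$, where $B \in K$ has minimum defect.
\end{itemize}
\end{definition}

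The two values agree whenever the strict value is non-empty. In the
notation of \cite{Purbhoo}, we write $H = P \sqcup P$ and regard $K$ as a
morphism $\emptyset \to E \otimes P \otimes P$. The values are then
$K \circ (1_E \otimes \mathrm{ev}_P)$ and
$K \bullet (1_E \otimes \mathrm{ev}_P)$.

\begin{theorem}[Purbhoo]
\label{thm:purbhoo}
Let $(K,W)$ be a network on $E$.
\begin{enumerate}[(i)]
\item The strict value is either empty or a matroid on $E$.
\item There are disjoint sets $W_0, W_2 \subseteq W$ such that the lax
value consists of the sets $B \cap E$, where $B \in K$ avoids every wire
in $W_0$, contains every wire in $W_2$, and meets every other wire in
exactly one point.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is a case of \cite[Theorem 2.15]{Purbhoo}. For (ii), let $m$ be
the minimum defect. The structure theorem \cite[Theorem 7.1]{Purbhoo}
provides disjoint sets $I,J$ with $|I|+|J| = m$ and the following
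property. Every member of the lax value is $Y \cap E$, for some set $Y$
meeting each wire once and some $B \in K$ with $Y \setminus B = I$ and
$B \setminus Y = J$. Such a $B$ has at least $m$ defective wires, each of
which meets $I \cup J$. Hence $I \cup J$ consists of one point from each
of $m$ wires, and $B \cap E = Y \cap E$. Let $W_0$ and $W_2$ be the sets
of wires meeting $I$ and $J$, respectively. Then $B$ has the stated form.
Conversely, any basis of the stated form has defect $m$.
\end{proof}

\begin{example}
\label{ex:twosum}
Suppose there are two pieces $K_1, K_2$, joined by a single wire
$\{h,h'\}$ with $h$ in $K_1$. If both pieces have at least three points,
the strict value is their $2$-sum, which is connected \cite[\S7.1]{Oxley}.
If $K_2$ has two points $h',g$, then $K_2 \cong U_{1,2}$, and the strict
value is $K_1$ with $h$ renamed $g$.
\end{example}

\begin{example}
\label{ex:union}
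Let $M_1, \dots, M_t$ be matroids on $E$. Place a copy of $M_i$ on
$E \times \{i\}$. For each $e \in E$, take a circuit $U_{t,t+1}$ on
$\{e, e^1, \dots, e^t\}$. Let $K$ be the direct sum of all these matroids,
with wires $\{(e,i), e^i\}$.

Fix bases $B_i \in M_i$, and suppose $e$ lies in $n$ of them. A basis of
the circuit at $e$ omits exactly one point. If $n=0$, the unique best
choice is to omit $e$, which contributes defect $0$. If $n \geq 1$, the
best choices omit some $e^i$ with $e \in B_i$; these retain $e$ and
contribute defect $n-1$. The result has trace $\bigcup B_i$ on $E$, and
defect $\sum |B_i| - |\bigcup B_i|$. The lax value is therefore
$M_1 \vee \dots \vee M_t$.
\end{example}

\begin{example}
\label{ex:linking}
Let $K_1$ and $K_2$ be matroids on $S \sqcup P$ and $P \sqcup Q$. Take
their direct sum, and join the two copies of each point of $P$ by a wire.
The lax value is the \defn{lax composition} $K_1 \bullet K_2$.

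This coincides with the linking operation of \cite{Narayanan}, which is
$L/P$ for $L := K_1 \vee K_2$ (missing points are added as loops). Indeed,
a pair of bases has defect
\[
  |B_1 \cap B_2| + |P \setminus (B_1 \cup B_2)| \,.
\]
The first term is smallest when $B_1 \cup B_2$ is a basis of $L$. The
second is smallest when $B_1 \cup B_2$ contains a basis of $L|P$. These
conditions can be met simultaneously, so the lax value is $L/P$.
\end{example}

\begin{lemma}
\label{lem:minor}
Every minor of the lax value of $(K,W)$ is the strict value of a network
$(K',W')$, where $K'$ is a minor of $K$ and $W' \subseteq W$.
\end{lemma}

\begin{proof}
Take $W_0, W_2$ as in Theorem~\ref{thm:purbhoo}, and let $D$ and $C$ be
their respective unions. Some basis of $K$ avoids $D$ and contains $C$.
The bases with this property are therefore the sets $B' \cup C$ with
$B' \in K/C \backslash D$. So the lax value is the strict value of
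$(K/C \backslash D,\, W \setminus (W_0 \cup W_2))$.

It remains to remove a point $e$ from a non-empty strict value $M$ of a
network $(K,W)$. If $e$ is not a coloop of $M$, then it is not a coloop of
$K$, and $M \backslash e$ is the strict value of $(K \backslash e, W)$.
Likewise, if $e$ is not a loop of $M$, then $M/e$ is the strict value of
$(K/e, W)$. Deletion and contraction agree for loops and coloops, so these
cases suffice.
\end{proof}

\begin{definition}
A non-empty class of matroids is \defn{closed} if it is closed under
isomorphism, minors, direct sums and $2$-sums. For a closed class $\calC$,
let $\langle \calC \rangle$ be the class of non-empty strict values of
networks with pieces in $\calC$.
\end{definition}

\begin{example}
\label{ex:closed}
The graphic, cographic and regular matroids form closed classes. So do the
matroids with no $N$-minor, when $N$ is $3$-connected and has at least
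four points \cite[\S\S7.1, 8.3]{Oxley}. Each of these classes contains all
circuits.
\end{example}

\begin{lemma}
\label{lem:iterate}
The class $\langle \calC \rangle$ is closed under minors, and contains the
lax value of every network with pieces in $\langle \calC \rangle$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:minor}. By that lemma and the
first claim, a lax value of the stated kind is also the strict value of a
network with pieces in $\langle \calC \rangle$. Replace each piece by a
network with pieces in $\calC$ of which it is the strict value.
\end{proof}

Forest networks, by contrast, never lead outside of $\calC$.

\begin{lemma}
\label{lem:forest}
If the pieces of a forest network belong to a closed class $\calC$, and
its strict value $M$ is non-empty, then $M \in \calC$.
\end{lemma}

\begin{proof}
We use induction on the number of wires. With no wires, $M$ is the direct
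sum of the pieces. Otherwise, let $\{h,h'\}$ be a wire, with $h$ in the
piece $K_1$ and $h'$ in a different piece $K_2$.

If both pieces have at least two points, replace them and the wire by the
single piece described in Example~\ref{ex:twosum}. This piece is in
$\calC$, and an edge of the forest has been contracted.

Otherwise, we may assume that $h'$ is the only point of $K_2$. If $h'$ is
a coloop, all bases of defect zero avoid $h$, and we replace the two
pieces and the wire by $K_1 \backslash h$. If $h'$ is a loop, we use
$K_1/h$. Since a basis of defect zero exists, the strict value is
unchanged. In the graph, a leaf is deleted and its neighbour is replaced
by the components of the new matroid. The graph remains a forest, and the
new pieces are in $\calC$.
\end{proof}

\section{Indivisible matroids}
\label{sec:indivisible}

The \defn{base polytope} $P(M) \subseteq \RR^E$ of a matroid $M$ on $E$ is
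the convex hull of the indicator vectors $\mathbf{1}_X$, for $X \in M$.

\begin{definition}
Let $\nu : M \to \RR$ be a function. The \defn{cells} of $\nu$ are the sets
\[
  M^{\nu,p} := \{X \in M \mid \text{$\nu(X) + p(X)$ is maximum}\} \,,
  \qquad p \in \RR^E \,.
\]
We call $\nu$ a \defn{valuation} if every cell is a matroid. We call $M$
\defn{indivisible} if $M$ itself is a cell of each of its valuations.
\end{definition}

This notion of valuation is equivalent to the usual one
\cite[\S5.2]{Murota}. Indivisible matroids are called \emph{rigid} in
\cite{DW}; we reserve that word for categories.

\begin{example}
\label{ex:octahedron}
The polytope $P(U_{2,4})$ is an octahedron. Put $\nu(\{1,2\}) = -1$, and
$\nu(X) = 0$ otherwise. There are two maximal cells, one omitting the
basis $\{1,2\}$ and the other omitting $\{3,4\}$. Both are matroids, as
are their faces. Hence $U_{2,4}$ is not indivisible.
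\end{example}

The next two results are due to Lucas \cite{Lucas} and to Dress and Wenzel
\cite{DW}, respectively. We include short proofs. Recall that $U$ is a
\defn{separator} of $M$ if $|B \cap U|$ is the same for all $B \in M$.

\begin{lemma}
\label{lem:lucas}
Let $M' \subseteq M$ be matroids on $E$ with the same separators. If $M$
is binary, then $M' = M$.
\end{lemma}

\begin{proof}
Suppose not. Any two bases of $M$ are joined by a sequence of single
exchanges, so some $B \in M'$ differs by one exchange from a member of
$M \setminus M'$. Let $G$ be the bipartite graph with parts $B$ and
$E \setminus B$, in which $xy$ is an edge if $B \symdif \{x,y\} \in M$.
Define $G'$ in the same way from $M'$. Then $G'$ is a proper spanning
subgraph of $G$. The components of these graphs are the components of the
corresponding matroids \cite[\S4.3]{Oxley}, so they have the same vertex
sets.

Among the edges of $G$ that are not in $G'$, choose $xy$ with its ends as
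close as possible in $G'$. Let $Z$ be the vertex set of a shortest path
from $x$ to $y$ in $G'$. With $xy$, this path forms an even cycle. The
cycle has no chord in $G$: a chord in $G'$ would shorten the path, and any
other chord would contradict the choice of $xy$.

The path $G'[Z]$ has a unique perfect matching. This implies
$B \symdif Z \in M'$ \cite[Theorem 39.13]{Schrijver}. On the other hand,
$M$ is represented over $\FF_2$ by $[\,I \mid A\,]$, where $A$ is the
bipartite adjacency matrix of $G$. The square submatrix of $A$ indexed by
$Z$ has exactly two ones in each row, so it is singular. Thus
$B \symdif Z \notin M$, contradicting $M' \subseteq M$.
\end{proof}

\begin{proposition}
\label{prop:binary}
Every binary matroid is indivisible.
\end{proposition}

\begin{proof}
Let $\nu$ be a valuation of a binary matroid $M$. The base polytopes of
its cells are the projections of the upper faces of the convex hull of the
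points $(\mathbf{1}_X, \nu(X))$. These finitely many polytopes cover
$P(M)$. Hence for some cell $M'$, the polytopes $P(M')$ and $P(M)$ have
the same affine hull. The affine hull determines the separators, so
$M' = M$ by Lemma~\ref{lem:lucas}.
\end{proof}

\begin{remark}
Finite projective geometries of rank at least three are also indivisible
\cite{DW}. Our results on indivisible matroids therefore apply to them too.
\end{remark}

\section{Degeneration theorem}
\label{sec:degeneration}

We now state the result on which the applications rest. Its proof is
given in Section~\ref{sec:weights}.

\begin{theorem}
\label{thm:degeneration}
Let $(K,W)$ be a network with non-empty strict value $M$. There is a
valuation $\nu$ of $M$ with the following property. Every cell of $\nu$ is
the strict value of a forest network $(K',W)$, each of whose pieces is a
minor of a piece of $(K,W)$.
\end{theorem}

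\begin{corollary}
\label{cor:indivisible}
Let $M$ be an indivisible minor of the lax value of $(K,W)$. Then $M$ is
the strict value of a forest network with at most $|W|$ wires, each of
whose pieces is a minor of a piece of $(K,W)$. In particular, $M$ belongs
to every closed class that contains the pieces of $(K,W)$.
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:minor} to express $M$ as a strict value, and apply
Theorem~\ref{thm:degeneration}. Since $M$ is indivisible, it is one of the
cells. The last assertion follows from Lemma~\ref{lem:forest}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:recski} and~\ref{thm:class}]
A direct sum is the value of a network with no wires. Unions and lax
compositions are lax values by Examples~\ref{ex:union}
and~\ref{ex:linking}, and the circuits used in the first example belong to
$\calC$. Lemma~\ref{lem:iterate} therefore shows that the matroid $M$ in
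Theorem~\ref{thm:class} lies in $\langle \calC \rangle$. If $M$ is binary,
then it is indivisible by Proposition~\ref{prop:binary}, and
Corollary~\ref{cor:indivisible} gives $M \in \calC$.
Theorem~\ref{thm:recski} is the case in which $\calC$ is the class of
graphic matroids.
\end{proof}

\begin{example}
A binary union of regular matroids is regular, and a binary union of
cographic matroids is cographic. Combining the graphic and cographic
cases, a binary union of cycle matroids of planar graphs is the cycle
matroid of a planar graph. The same conclusions hold for every binary
minor of such a union, whether or not the union itself is binary.
\end{example}

\begin{corollary}
\label{cor:prime}
Let $N$ be an indivisible $3$-connected matroid with at least four points.
If a union or lax composition of matroids has an $N$-minor, then one of
those matroids has an $N$-minor.
\end{corollary}

\begin{proof}
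Apply Corollary~\ref{cor:indivisible} to the closed class of matroids with
no $N$-minor.
\end{proof}

\begin{example}
Indivisibility cannot be dropped. Let $M_1$ have bases
$\{1\},\{2\},\{3\}$, and let $M_2$ have bases $\{2\},\{3\},\{4\}$. Their
union is $U_{2,4}$. The graph of its network has one cycle, which passes
through the circuits at $2$ and $3$. We can break the cycle by making $3$
a loop of $M_1$, or by making $2$ a loop of $M_2$. The resulting unions
are the two maximal cells in Example~\ref{ex:octahedron}.
\end{example}

\begin{remark}
Seymour \cite{Seymour} showed that graphic matroids can be recognized in
polynomial time from an independence oracle, whereas binary matroids
cannot. Independence in a union can be tested by the matroid partition
algorithm \cite[\S42.3]{Schrijver}. Thus Theorem~\ref{thm:recski} gives a
polynomial-time test for whether a union of graphic matroids is binary.
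\end{remark}

When the pieces are representable, an algebraic hypothesis can replace
indivisibility. Call two representations \defn{equivalent} if they differ
by row operations and column scalings. The following variant is also
proved in Section~\ref{sec:weights}.

\begin{theorem}
\label{thm:representable}
Suppose the pieces of $(K,W)$ are representable over an infinite field
$\FF$. Let $M$ be a minor of the lax value that has only finitely many
inequivalent representations over $\FF$. Then the conclusions of
Corollary~\ref{cor:indivisible} hold for $M$.
\end{theorem}

\section{Factorization}
\label{sec:factorization}

Throughout this section, $M$ is a connected matroid on $E = S \sqcup Q$.
The \defn{connectivity} of a set $U \subseteq E$ is
\[
  \conn(U) := r(U) + r(E \setminus U) - r(E)
  = \max_{B \in M} |B \cap U| - \min_{B \in M} |B \cap U| \,.
\]

\begin{definition}
Let $\mwidth(M;S)$ be the least size of a set $P$ such that
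$M = K_1 \bullet K_2$, for some matroids $K_1$ on $S \sqcup P$ and $K_2$
on $P \sqcup Q$.
\end{definition}

By Example~\ref{ex:linking}, this is the quantity that Narayanan
\cite{Narayanan} asks to determine. The factors are arbitrary matroids,
even when $M$ is binary.

\begin{definition}
A bipartition $\{U, E \setminus U\}$ is \defn{thin} if $\conn(U) = 1$. Two
bipartitions \defn{cross} if each side of one meets each side of the
other. A family of bipartitions \defn{resolves} $(S,Q)$ if, for all
$s \in S$ and $q \in Q$, some member has $s$ and $q$ on opposite sides.
Let $\tau(M;S)$ be the least size of a family of pairwise non-crossing
thin bipartitions that resolves $(S,Q)$.
\end{definition}

If $|E| \geq 2$, a bipartition with a singleton side is thin, and it
crosses nothing. Hence $\tau(M;S) \leq \min(|S|,|Q|)$.

\begin{theorem}
\label{thm:width}
For every connected matroid $M$,
\[
  \conn(S) \leq \mwidth(M;S) \leq \tau(M;S) \,.
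\]
If $M$ is indivisible, then $\mwidth(M;S) = \tau(M;S)$. In particular, a
connected binary matroid factors through $\conn(S)$ points if and only if
$\conn(S)$ non-crossing thin bipartitions resolve $(S,Q)$.
\end{theorem}

\begin{proof}
A \emph{strict factorization} of $M$ will mean a network
$(K_1 \oplus K_2, W)$ with strict value $M$, in which $K_1$ contains $S$,
$K_2$ contains $Q$, and every wire joins $K_1$ to $K_2$. By
Lemma~\ref{lem:minor}, $\mwidth(M;S)$ is the least number of wires in a
strict factorization. A basis of $K_1$ has between $r(K_1) - |W|$ and
$r(K_1)$ points in $S$, which proves the first inequality.

For the second inequality, let $\calF$ be a non-crossing family of thin
bipartitions resolving $(S,Q)$. We construct a strict factorization with
at most $|\calF|$ wires, by induction on $|\calF|$. If $\calF$ is empty,
then $S$ or $Q$ is empty and no wires are needed. Otherwise, let $U$ be
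smallest among the sides of members of $\calF$. Every other member has a
side $V \subsetneq E \setminus U$. No member divides $U$, so we may assume
by symmetry that $U \subseteq S$.

There are connected matroids $L$ on $U \sqcup \{h\}$ and $M'$ on
$E' := (E \setminus U) \sqcup \{h'\}$ such that $M$ is the strict value of
$L \oplus M'$ with the wire $\{h,h'\}$. When $|U| \geq 2$, this is the
$2$-sum decomposition along a $2$-separation \cite[\S8.3]{Oxley}. When
$|U| = 1$, take $L \cong U_{1,2}$. The bases of $M$ and of $M'$ have the
same traces on $E \setminus U$, because $h$ is neither a loop nor a coloop
of $L$. Hence the bipartitions $\{V, E' \setminus V\}$ form a non-crossing
family $\calF'$ of thin bipartitions of $M'$, with
$|\calF'| = |\calF| - 1$.

Consider the points of $E \setminus U$ that no member of $\calF'$
separates from $h'$. These are not separated from one another by $\calF$,
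so they all lie in $S$ or all lie in $Q$. Assign $h'$ to that part,
choosing either part if there are no such points. Then $\calF'$ resolves
the resulting bipartition of $E'$. By induction, $M'$ has a strict
factorization $(K_1' \oplus K_2', W')$ with $|W'| \leq |\calF| - 1$. If
$h'$ is in $K_2'$, replace $K_1'$ by $K_1' \oplus L$, and add the wire
$\{h,h'\}$. If $h'$ is in $K_1'$, replace $K_1'$ by the strict value of
$K_1' \oplus L$ with the wire $\{h,h'\}$; this is a matroid by
Theorem~\ref{thm:purbhoo}(i). Either way, we obtain the required strict
factorization of $M$.

Finally, suppose $M$ is indivisible. Corollary~\ref{cor:indivisible}
expresses $M$ as the strict value of a forest network with at most
$\mwidth(M;S)$ wires, in which no piece meets both $S$ and $Q$. Let $B$ be
any basis of defect zero. For a tree of the forest, the sum of the ranks
of its pieces equals the number of its wires plus the number of points of
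$B \cap E$ in those pieces. So the points of $E$ in one tree form a
separator of $M$. As $M$ is connected, a single tree contains all of $E$.

Deleting a wire $\{h,h'\}$ from this tree gives a bipartition
$\{U, E \setminus U\}$, with $U$ on the side of $h$. The same count shows
that $|B \cap U| + |B \cap \{h\}|$ is independent of $B$. Thus
$\conn(U) \leq 1$, and the bipartition is thin if both sides are
non-empty. Bipartitions obtained from edges of a tree do not cross. They
resolve $(S,Q)$, since any $s \in S$ and $q \in Q$ lie in different
pieces. Therefore $\tau(M;S) \leq \mwidth(M;S)$.
\end{proof}

\begin{example}
If $M$ is $3$-connected, every thin bipartition has a singleton side. A
resolving family must then single out every point of $S$ or every point of
$Q$. For a $3$-connected binary matroid, we obtain
\[
  \mwidth(M;S) = \min(|S|,|Q|) \,.
\]
For instance, list the $2n$ edges of a wheel in their cyclic order,
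alternating between spokes and rim edges, and let $S$ consist of $n$
consecutive edges. Then $\conn(S) = 2$, while the width is $n$.
\end{example}

\begin{example}
The formula can fail for matroids that are not indivisible. If
$|S|,|Q| \geq 3$, the uniform matroid of rank two on $S \sqcup Q$ has
$\tau \geq 3$. It has width $2$, since it is the composition of the
uniform matroids of rank two on $S \sqcup P$ and $P \sqcup Q$, where
$|P| = 2$.
\end{example}

\section{Weights on wires}
\label{sec:weights}

It remains to prove Theorems~\ref{thm:degeneration}
and~\ref{thm:representable}. Fix a network $(K,W)$ on $E$ with non-empty
strict value $M$, and let $\calA \subseteq K$ be the set of bases of
defect zero. Write the wires as $w_j = \{h_j, h_j'\}$, for
$j = 1, \dots, m$. Put $\omega(h_j) := 2^j$, and let $\omega$ vanish at
all other points. Define $\nu : M \to \RR$ by
\begin{equation}
\label{eq:nu}
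  \nu(X) := \max \{\omega(B) \mid B \in \calA,\ B \cap E = X\} \,.
\end{equation}
For a real function $u$ on the points of $K$, let $K^u$ be the set of
bases $B \in K$ that maximize $u(B)$. We extend each $p \in \RR^E$ by zero
to the points of the wires.

\begin{lemma}
\label{lem:multipliers}
For every $p \in \RR^E$, there exist $\pi_1, \dots, \pi_m \in \RR$ such
that the function
\begin{equation}
\label{eq:u}
  u := p + \omega + \sum_{j=1}^m \pi_j \mathbf{1}_{w_j}
\end{equation}
satisfies $M^{\nu,p} = \{B \cap E \mid B \in \calA \cap K^u\}$.
\end{lemma}

\begin{proof}
Put $c := p + \omega$, and let $\gamma$ be the maximum of $c(B)$ over
$\calA$. By \eqref{eq:nu}, the cell $M^{\nu,p}$ consists of the sets
$B \cap E$ with $B \in \calA$ and $c(B) = \gamma$.

Let $L$ be the direct sum of the uniform matroid of rank $r(K) - m$ on $E$
and a copy of $U_{1,2}$ on each wire. Then $\calA$ is the set of common
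bases of $K$ and $L$, and
\[
  P(K) \cap P(L) = \{x \in P(K) \mid \text{$x(w_j) = 1$ for all $j$}\} \,.
\]
By Edmonds' theorem \cite[\S41.4]{Schrijver}, the intersection of two base
polytopes is the convex hull of the indicator vectors of the common bases.
So $\gamma$ is also the maximum of $c \cdot x$ over this polytope. Linear
programming duality, applied to the $m$ equations, gives multipliers
$\pi_j$ with
\[
  \gamma = \max_{x \in P(K)}
  \Big( c \cdot x + \sum_{j=1}^m \pi_j \big(x(w_j) - 1\big) \Big) \,.
\]
Hence the maximum of $u(B)$ over $K$ is $\gamma + \sum \pi_j$. For
$B \in \calA$ we have $u(B) = c(B) + \sum \pi_j$, so $B \in K^u$ if and
only if $c(B) = \gamma$.
\end{proof}

\begin{lemma}
\label{lem:acyclic}
If $u$ has the form \eqref{eq:u}, then $(K^u, W)$ is a forest network, and
each of its pieces is a minor of a piece of $(K,W)$.
\end{lemma}

\begin{proof}
Let $\theta_1 > \dots > \theta_s$ be the values taken by $u$. Let $U_i$ be
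the set of points at which $u \geq \theta_i$, and put
$U_0 := \emptyset$. By the greedy algorithm, a basis $B$ lies in $K^u$ if
and only if $|B \cap U_i| = r(U_i)$ for all $i$. That is,
\[
  K^u = \bigoplus_{i=1}^s \, (K|U_i)/U_{i-1} \,.
\]
Each component of $K^u$ is thus a connected minor of $K$, and hence a
minor of a component of $K$. Moreover, $u$ is constant on each component
of $K^u$.

We may therefore regard $u$ as a function on the vertices of the graph of
$(K^u,W)$. Along the edge $w_j$, it changes by
\[
  \pm \big(u(h_j) - u(h_j')\big) = \pm 2^j \,.
\]
Around a cycle, these changes would sum to zero. A non-empty signed sum of
distinct powers of $2$ is never zero, so the graph has no cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degeneration}]
By Lemma~\ref{lem:multipliers}, each cell of the function \eqref{eq:nu} is
the strict value of a network $(K^u,W)$. By Lemma~\ref{lem:acyclic}, this
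network has the required form. Cells are non-empty, so they are matroids
by Theorem~\ref{thm:purbhoo}(i). Thus $\nu$ is a valuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:representable}]
By Lemma~\ref{lem:minor}, we may assume that $M$ is the strict value of
$(K,W)$. It suffices to show that $M$ is a cell of the valuation
\eqref{eq:nu}. This is clear when $r(M) = 0$, so assume $r(M) > 0$.

Represent $K$ by vectors $a_z \in \FF^{r(K)}$, and fix an ordering of $E$.
For an indeterminate $t$, put $b_j(t) := t^{2^j} a_{h_j} + a_{h_j'}$. For
each $X \subseteq E$ with $|X| = r(M)$, multilinearity gives
\[
  \Delta_X(t) := \det\big((a_e)_{e \in X},\, b_1(t), \dots, b_m(t)\big)
  = \sum_{\substack{B \in \calA \\ B \cap E = X}}
    \pm \det\big((a_z)_{z \in B}\big) \, t^{\omega(B)} \,.
\]
The exponents in this sum are distinct. Hence $\Delta_X \neq 0$ if and
only if $X \in M$, and in that case $\deg \Delta_X = \nu(X)$. For all but
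finitely many $t \in \FF$, the images of the vectors $a_e$ modulo
$b_1(t), \dots, b_m(t)$ therefore represent $M$. The maximal minors of
this representation are the numbers $\Delta_X(t)$, up to a common factor.

Suppose that integers $n_X$ satisfy
$\sum_{X \in M} n_X \mathbf{1}_X = 0$. Summing coordinates gives
$\sum n_X = 0$. It follows that $\prod \Delta_X(t)^{n_X}$ depends only on
the equivalence class of the representation. This rational function takes
finitely many values on an infinite subset of $\FF$, so it is constant.
Comparing degrees, we find that $\sum n_X \nu(X) = 0$.

The integer relations among the vectors $\mathbf{1}_X$ span all real
relations among them. Hence there is $p \in \RR^E$ with $\nu(X) = -p(X)$
for every $X \in M$, and $M^{\nu,p} = M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CR1}
Cs.~Gy.~Csehi and A.~Recski,
\emph{On the graphicity of the union of graphic matroids},
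European J. Combin. \textbf{50} (2015), 38--47.

\bibitem{CR2}
Cs.~Gy.~Csehi and A.~Recski,
\emph{Matroid union---Graphic? Binary? Neither?},
Discrete Appl. Math. \textbf{209} (2016), 75--83.

\bibitem{Cunningham}
W.~H.~Cunningham,
\emph{Binary matroid sums},
Quart. J. Math. Oxford (2) \textbf{30} (1979), 271--281.

\bibitem{SW}
J.~de Sousa and D.~J.~A.~Welsh,
\emph{A characterisation of binary transversal structures},
J. Math. Anal. Appl. \textbf{40} (1972), 55--59.

\bibitem{DW}
A.~W.~M.~Dress and W.~Wenzel,
\emph{Valuated matroids},
Adv. Math. \textbf{93} (1992), 214--250.

\bibitem{FR}
A.~Fink and F.~Rinc\'on,
\emph{Stiefel tropical linear spaces},
J. Combin. Theory Ser. A \textbf{135} (2015), 291--331.

\bibitem{Kung}
J.~P.~S.~Kung,
\emph{Bimatroids and invariants},
Adv. Math. \textbf{30} (1978), 238--249.

\bibitem{LR}
L.~Lov\'asz and A.~Recski,
\emph{On the sum of matroids},
Acta Math. Acad. Sci. Hungar. \textbf{24} (1973), 329--333.

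\bibitem{Lucas}
D.~Lucas,
\emph{Weak maps of combinatorial geometries},
Trans. Amer. Math. Soc. \textbf{206} (1975), 247--279.

\bibitem{Murota}
K.~Murota,
\emph{Matrices and Matroids for Systems Analysis},
Springer, 2000.

\bibitem{Narayanan}
H.~Narayanan,
\emph{Free products, principal sums, bipartition complete matroids and the
linking operation
$(\mathcal{M}_{SP} \vee \mathcal{M}_{PQ}) \times (S \uplus Q)$},
arXiv:2610.14111, 2026.

\bibitem{Oxley}
J.~Oxley,
\emph{Matroid Theory}, second edition,
Oxford University Press, 2011.

\bibitem{Purbhoo}
K.~Purbhoo,
\emph{Rigid matroid categories},
arXiv preprint, March 2024.

\bibitem{Recski}
A.~Recski,
\emph{Some open problems of matroid theory, suggested by its applications},
in Matroid Theory (Szeged, 1982), Colloq. Math. Soc. J\'anos Bolyai
\textbf{40}, North-Holland, 1985, 311--325.

\bibitem{Linking}
A.~Schrijver,
\emph{Matroids and linking systems},
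J. Combin. Theory Ser. B \textbf{26} (1979), 349--369.

\bibitem{Schrijver}
A.~Schrijver,
\emph{Combinatorial Optimization: Polyhedra and Efficiency},
Springer, 2003.

\bibitem{Seymour}
P.~D.~Seymour,
\emph{Recognizing graphic matroids},
Combinatorica \textbf{1} (1981), 75--78.

\bibitem{Sims}
J.~A.~Sims,
\emph{A complete class of matroids},
Quart. J. Math. Oxford (2) \textbf{28} (1977), 449--451.

\bibitem{Speyer}
D.~E.~Speyer,
\emph{Tropical linear spaces},
SIAM J. Discrete Math. \textbf{22} (2008), 1527--1558.

\end{thebibliography}

\end{document}
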